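# Interfaces of polydisperse fluids: the adsorption window and the surface tension crossover for an arbitrary parent distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the planar interface of the polydisperse van der Waals fluid, for an arbitrary bounded parent distribution and a general attraction profile. The adsorbed species are shown to fill exactly one interval of sizes. The surface tension exceeds that of the pure fluid with the same temperature and pressure, and is at most that of the binary mixture with the same bulk densities and first moments. As $T\to0$ at fixed parent density it tends to $\sigma_{\min}^2$ times the monodisperse value, where $\sigma_{\min}$ labels the smallest species. On the low-density cloud curve it exceeds the monodisperse value at every temperature. The crossover previously found numerically for two Schulz parents therefore occurs for every parent whose density does not exceed the monodisperse critical density. For narrow parents we obtain the shift of the tension and the crossover line in terms of the monodisperse profile alone.

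## I. Introduction

The particles of a colloidal dispersion are never quite identical. When the dispersion separates, its species are shared unequally between the phases [1] and also rearrange within the interface. Both effects change the surface tension, and one would like to know in which direction without a new computation for each sample.

Bellier-Castella, Xu and Baus [2] solved a van der Waals (vdW) density functional numerically, for a Gaussian attraction and two Schulz parents. They found that small particles are adsorbed, and that polydispersity lowers the tension below a crossover temperature and raises it above. Adsorption of the smaller species was also found for polymers [3] and in simulations [4], where it was strongest at an intermediate size. Perturbation theories exist for bulk coexistence [5], for hard spheres at a wall [6] and for dilute solutes [7]. To our knowledge, no general sign rule or bound has been derived for the free interface of a polydisperse fluid.

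Here we derive such results for the functional of [2]. Except in Sec. VII, the polydispersity is not assumed small and any number of phases may coexist. The starting point is the closure of the problem on a single field, which is known for binary mixtures with geometric-mean attractions [8] and for moment functionals [3,6]. We then exploit the convexity properties of the reduced problem.

Sec. II sets up the functional and its bulk phases, and Sec. III the planar interface. Adsorption is treated in Sec. IV and two bounds on the tension in Sec. V. The crossover is established for an arbitrary parent in Sec. VI and located for a narrow parent in Sec. VII. Sec. VIII contains the conclusions.

## II. The polydisperse functional and its bulk phases

We use the model and reduced units of [2], and put $\tau=t/8$, where $t$ is the reduced temperature. All particles have the same volume. Integrated over a plane, the attraction between species $\sigma$ and $\sigma'$ is $-\sigma\sigma' j(z)/\tau$ in units of $k_BT$. We take $j$ even, positive, bounded and continuous, with
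$$\int j\,dz=1,\qquad \ell=\int|z|\,j\,dz<\infty .$$

The parent has density $\eta_0\in(0,1)$ and normalized distribution $h(\sigma)$, of mean $1$ and variance $s^2>0$. Its support has end points $0\le\sigma_{\min}<\sigma_{\max}<\infty$. Delta peaks are allowed, except at $\sigma=0$. (A Schulz parent needs an upper cutoff in any case to have stable phases [9].)

Let $a(\sigma)$ be the activities, $\eta(z)=\int\eta(z,\sigma)d\sigma$ and $m(z)=\int\sigma\eta(z,\sigma)d\sigma$. The grand potential per unit area, divided by $t$, is
$$\Omega=\int dz\,d\sigma\,\eta(z,\sigma)\Big\{\ln\frac{\eta(z,\sigma)}{a(\sigma)[1-\eta(z)]}-1\Big\}-\frac1{2\tau}\int dz\,m\,(j*m).\tag{1}$$

Introduce a field $u$ conjugate to $m$, and put $Z(u)=e^{K(u)}=\int a(\sigma)e^{\sigma u}d\sigma$. The maximum of $um$ minus the local part of (1) is the repulsive pressure $w(u)$, given by
$$w+\ln w=K(u),\qquad \eta=\frac{w}{1+w},\qquad \eta(\sigma)=a(\sigma)A\,e^{\sigma u},\qquad A=(1-\eta)e^{-w}.\tag{2}$$
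Here $K'$ and $K''>0$ are the mean and variance of the local size distribution. Differentiation gives
$$w'=\eta K'=m,\qquad w''=\eta K''+\eta(1-\eta)^2K'^2>0.\tag{3}$$
A pure fluid corresponds to a linear $K$.

Let $p$ be the pressure in units of $k_BT$ per particle volume, and let $\omega(u)=p+\tau u^2/2$. The stable phases are the zeros of $U=\omega-w$, which must be non-negative everywhere. Equivalently,
$$K(u)\le G(u)\equiv\omega(u)+\ln\omega(u),\tag{4}$$
and the phases are the finitely many points of contact $u_i$. Phase $i$ has moment $m_i=\tau u_i$, distribution $h_i=a\,e^{\sigma u_i-G(u_i)}$ and mean size $\bar\sigma_i=G'(u_i)$. If it holds a fraction $\lambda_i\ge0$ of the particles, the lever rule reads
$$h=\sum_i\lambda_ih_i,\qquad \frac1{\eta_0}-1=\sum_i\frac{\lambda_i}{w_i}.\tag{5}$$

Such a state always exists. As in the theory of mixture likelihoods [10], fix $p$ and maximize $\int h\ln f\,d\sigma$, where $f=\int e^{\sigma u-G(u)}\lambda(du)$, over probability measures $\lambda$ on $[0,\sigma_{\max}/\tau]$. With $a=h/f$, the optimality condition is (4) on this interval, with equality on the support of $\lambda$. Outside the interval $G-K$ only grows. The maximum is convex in $p$, and its slopes are the values of $-\sum\lambda_i/\eta_i$ at the maximizers. It diverges as $p\to0$ and its slope tends to $-1$ as $p\to\infty$, so every $\eta_0$ is attained.

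The pair $(a,p)$ is also unique. Given a second pair $(a',p')$, evaluating its grand potential on the phases of the first gives $p'-p\ge\eta_0\int h\ln(a'/a)\,d\sigma$. By symmetry this is an equality. The two states therefore share a phase, which fixes $a$ and $p$.

The shape of $G$ follows from
$$G''=\tau(\omega^2-\omega+2p)/\omega^2.\tag{6}$$
For $p\ge1/8$ it is convex. For $p<1/8$ it has one concave stretch in $u>0$, which contains the point $\omega=4p$. It then has one double tangent $K_p$ there, of slope $\sigma_p$, touching at $u_-^p<u_+^p$. This line describes the pure fluid of species $\sigma_p$ whose saturation pressure is $p$. Since $K$ is strictly convex and obeys (4) at both points,
$$K<K_p<G\qquad\text{for } u_-^p<u<u_+^p.\tag{7}$$
Every phase is thus either a *vapour* ($u_i\le u_-^p$, or equivalently $w_i<4p$) or a *liquid* ($u_i\ge u_+^p$).

There is at most one vapour. To see this, note that
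$$(K''e^K)'=e^K\big\langle\sigma(\sigma-K')^2\big\rangle\ge0,\qquad \frac{d(G''e^G)}{d\omega}=\frac{\tau e^\omega}{\omega^2}\big[\omega^3-2p(1-\omega)\big]<0,\tag{8}$$
where the average is over the local size distribution and the second inequality holds for $\omega<4p<1/2$. Hence $K'^2$ is a convex function of $e^{-K}$, while $G'^2$ is a strictly concave function of $e^{-G}$ in that range. If there were two vapours $u_1<u_2$, these functions would agree at both ends, so $K'<G'$ at equal heights in between. But $\int dK/K'$ and $\int dG/G'$ both equal $u_2-u_1$, a contradiction.

## III. The planar interface

Let $u_-<u_+$ be consecutive phases, so that $+$ denotes the denser one. Minimizing (1) at fixed $m(z)$ replaces its local part by the Legendre transform $w^*(m)$. The function
$$W(m)=w^*(m)-m^2/2\tau+p\;\ge\;U(m/\tau)\ge0\tag{9}$$
vanishes only at the $m_i$. The surface tension is
$$\gamma=t\,\min\Big\{\int W(m)\,dz+\frac1{4\tau}\iint j(z-z')[m(z)-m(z')]^2dz\,dz'\Big\},\tag{10}$$
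taken over profiles with $m(\pm\infty)=m_\pm$. At the minimum this equals the integral of the tangential pressure deficit used in [2].

Clipping a profile to $[m_-,m_+]$ lowers both terms. We may therefore use the theorem of Alberti and Bellettini [11]: for a continuous $W\ge0$ with exactly two zeros, and an even, integrable $j\ge0$ with finite first moment, the minimum is attained by a non-decreasing profile. It satisfies
$$m=w'(u),\qquad u=j*m/\tau.\tag{11}$$
Since $j>0$, both $u$ and $m$ are continuous and strictly increasing.

This monotone profile is unique up to translation, by the convexity argument of [11,12]. In terms of the inverse function $z(m)$, the first term of (10) is linear. The second is
$$\frac1{2\tau}\iint k\big(|z(m)-z(m')|\big)\,dm\,dm',\qquad k(x)=\int_x^\infty(r-x)j(r)\,dr .$$
As $k''=j>0$, it is strictly convex apart from translations.

From (11) we also have
$$\int|U'(u(z))|\,dz=\int|m-j*m|\,dz\le\ell\,(m_+-m_-).\tag{12}$$
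For non-critical phases, meaning $U''(u_\pm)>0$, the tails of all profiles are therefore integrable.

Two estimates will be used repeatedly. First, a step profile in (10) gives
$$\gamma\le2\ell\,(m_+-m_-)^2.\tag{13}$$
Second, there is a *comparison rule*. Let $\tilde W$ have its two zeros in $[m_-,m_+]$, with $W>\tilde W$ between them. Clipping the minimizer for $W$ to the zeros of $\tilde W$ shows that $\gamma>\tilde\gamma$.

Let $\gamma_0(t)$ be the tension of the pure fluid $\sigma=1$. It vanishes for $t\ge t_c^0=32/27$, and the critical density is $1/3$. Lowering $\tau$ adds to $W$ a strictly concave function which is non-negative at the old zeros, and it increases the non-local term. The new zeros still enclose $1/3$, so the same clipping shows that $\gamma_0/t$ is strictly decreasing below $t_c^0$. The pure fluid of species $\sigma$ has tension $\sigma^2\gamma_0(t/\sigma^2)$, which consequently increases with $\sigma$.

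Finally,
$$\gamma_0(t)\to2\ell\qquad(t\to0).\tag{14}$$
The upper bound is (13). For the lower bound, the coexisting densities tend to $0$ and $1$, and $\tau W\to\eta(1-\eta)/2$ locally uniformly. By Helly's theorem and Fatou's lemma, $\liminf\gamma_0$ is at least
$$4\iint j(z-z')\,\eta(z)[1-\eta(z')]\,dz\,dz'=4\iint k\big(z(\eta)-z(\eta')\big)\,d\eta\,d\eta'$$
for some monotone profile joining $0$ to $1$. Convexity of $k$ bounds this below by $4k(0)=2\ell$.

## IV. Adsorption properties

Let both phases be non-critical. Equations (2) and (3) give
$$\frac{d\ln\eta(z,\sigma)}{du}=\sigma+\frac{d\ln A}{du}=\sigma-m(2-\eta).\tag{15}$$
The product $m(2-\eta)=K'\,\eta(2-\eta)$ increases strictly with $u$. Hence species $\sigma$ has a single interfacial peak if
$$m_-(2-\eta_-)<\sigma<m_+(2-\eta_+),\tag{16}$$
and a monotone profile otherwise.

The partition coefficient of species $\sigma$ is
$$\kappa=\eta_+(\sigma)/\eta_-(\sigma)=e^{(\sigma-\sigma_0)(u_+-u_-)},$$
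where $\sigma_0>0$ is the average of $m(2-\eta)$ over $[u_-,u_+]$. Put
$$\theta(z)=\frac{u-u_-}{u_+-u_-}\in(0,1),\qquad c(z)=\frac{A}{A_-^{1-\theta}A_+^{\theta}}.$$
By (15), $\ln A$ is strictly concave in $u$, so $c>1$. For any dividing surface $z_G$, the adsorption $\Gamma(\sigma)$ satisfies
$$\frac{\Gamma(\sigma)}{\eta_-(\sigma)}=\Lambda(\kappa)\equiv\int_{-\infty}^{z_G}(c\kappa^\theta-1)\,dz+\int_{z_G}^\infty(c\kappa^\theta-\kappa)\,dz.\tag{17}$$
The right-hand side is defined for every real $\sigma$, whether or not that species is present.

Both integrands are strictly concave in $\kappa$, and $\Lambda(1)=\int(c-1)\,dz>0$. As $\kappa\to0$, the first integral tends to $-\infty$ by monotone convergence. The second stays bounded above, since $\kappa^\theta-\kappa\le1-\theta$ for $\kappa\le1$. Exchanging the two phases shows that $\Lambda/\kappa\to-\infty$ as $\kappa\to\infty$. We have obtained:

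**Result 1.** *For every parent and every dividing surface, $\Gamma(\sigma)/\eta_-(\sigma)$ is a strictly concave function of the partition coefficient. It has exactly two zeros, $\sigma_a<\sigma_0<\sigma_b$. Species between them are adsorbed, and species outside are depleted.*

Ref. [2] uses the surface with $\Gamma(1)=0$. When species $1$ is more concentrated in the denser phase, this gives $\sigma_b=1$, which is the sign change reported there. The zero $\sigma_a$ is an additional one.

For the equimolar surface one always has $\sigma_a>0$. Indeed, the profile of $\sigma=0$ is proportional to $A=(1-\eta)e^{-\eta/(1-\eta)}$. This is strictly convex in $\eta$ and so lies below its chord, which makes (17) negative at $\sigma=0$. For the surface of [2] the same holds when $K$ is sufficiently close to $u+\text{const}$ in $C^2$, because $A$ is then strictly convex in $Ae^u$. In these cases the smallest sizes, $\sigma<\sigma_a$, are depleted rather than adsorbed.

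## V. Bounds on the surface tension

Let the two phases be a vapour and a liquid, and let a label $p$ refer to the pure fluid $\sigma_p$. By (7), $w<w_p$ on $(u_-^p,u_+^p)$. For $m$ between the zeros of $W_p$, the supremum defining $w_p^*(m)$ is attained in that interval. Therefore $w^*(m)>w_p^*(m)$ and $W>W_p$ there, and the comparison rule applies.

We also have $\sigma_p>\bar\sigma_-$. This is because $K\ge K_p$ at $u_-$, $K\le K_p$ at $u_+^p$, and $K$ is strictly convex. Thus:

**Result 2.** *At equal temperature and pressure, polydispersity always raises the liquid–vapour tension:*
$$\gamma>\sigma_p^2\,\gamma_0(t/\sigma_p^2)\ \ge\ \bar\sigma_-^2\,\gamma_0(t/\bar\sigma_-^2).\tag{18}$$

For an upper bound, take any two consecutive phases of a parent with at least three species. The bulk data $\eta_\pm,m_\pm$ fix the integrals of $a(\sigma)$ against the four functions $e^{\sigma u_\pm}$ and $\sigma e^{\sigma u_\pm}$, which form a Chebyshev system. For such a system, a positive measure with at least three support points has the same four integrals as a unique measure with two atoms $\sigma_1<\sigma_2$ in $(\sigma_{\min},\sigma_{\max})$. This is its lower principal representation [13]. It defines a binary mixture, with functions $Z_2,K_2,w_2,W_2$ and the same $\eta_\pm$, $m_\pm$ and $p$.

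Following the Markov–Krein argument [13], we note that
$$(\partial_u-\sigma_1)^2(\partial_u-\sigma_2)^2(Z-Z_2)=\int(\sigma-\sigma_1)^2(\sigma-\sigma_2)^2a(\sigma)e^{\sigma u}d\sigma>0 .$$
By Rolle's theorem, $Z-Z_2$ has at most four zeros counted with multiplicity. These are the double zeros at $u_\pm$. Elsewhere it has one sign, which is positive because $\sigma_2<\sigma_{\max}$.

Hence $K_2\le K\le G$, so the two phases of the binary mixture are stable. Moreover $w_2<w$ on $(u_-,u_+)$, so $W_2>W$ on $(m_-,m_+)$. The comparison rule gives:

**Result 3.** *Among all parents giving the same coexisting densities and first moments at a given temperature, the binary mixture has the largest tension:*
$$\gamma\le\gamma_{\rm binary},\tag{19}$$
*with equality only for that mixture.*

Both bounds are sharp, since the first inequality of (18) becomes an equality for a pure fluid.

## VI. The crossover for an arbitrary parent

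We now fix $h$ and $\eta_0$ and vary $t$. Since more than two phases appear on cooling [1,14], we let $\gamma$ denote the tension between the two most dilute phases. In the two-phase region this is the quantity computed in [2].

Consider low temperatures first. For $y\ge0$ put $h^y=a\,e^{\sigma y/\tau-G(y/\tau)}$. By (4) its total mass is at most $1$. With $d_i=m_i-y$,
$$\frac{h_i(\sigma)}{h^y(\sigma)}=\frac{p+y^2/2\tau}{w_i}\,\exp\frac{d_i(\sigma-y-d_i/2)}{\tau}.$$
Suppose that $|d_i|\ge r$ for all phases. For $|\sigma-y|\le r/4$ the exponent is then at most $-r^2/4\tau$. Summing with (5) and using $p\le w_i$, we get
$$\int_{|\sigma-y|\le r/4}h\,d\sigma\le\Big[1+\frac{y^2(1-\eta_0)}{2\tau\eta_0}\Big]e^{-r^2/4\tau}.\tag{20}$$
For fixed $r>0$, the left side is bounded below by a positive constant as $y$ ranges over the support of $h$. So at small $\tau$, *every point of the support lies within $r$ of some $m_i$.*

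Let $\sigma_{\min}>0$ and $r<\sigma_{\min}/2$. By (5), some phase has $w_i\le\eta_0/(1-\eta_0)$, and hence $m_i=O(\sqrt\tau)$. Another phase has its moment within $r$ of $\sigma_{\min}$. The point $u=\sigma_{\min}/2\tau$ lies between them, and there
$$G'=\tfrac12\sigma_{\min}(1+1/\omega)<\sigma_{\min}$$
for small $\tau$. At the first phase, however, $G'=\bar\sigma_i\ge\sigma_{\min}$.

Thus $G$ is not convex between the two phases. It follows that $p<1/8$, that the first phase is the unique vapour, and that the second is a liquid. The most dilute liquid then has $m_+\le\sigma_{\min}+r$, and (13) and (18) give
$$\sigma_{\min}^2\,\gamma_0(t/\sigma_{\min}^2)<\gamma\le2\ell\,(\sigma_{\min}+r)^2 .$$
If $\sigma_{\min}=0$, the support contains arbitrarily small pairs of distinct points, so (20) and (13) give $\gamma\to0$. Since $r$ is arbitrary, (14) yields in both cases
$$\lim_{t\to0}\frac{\gamma}{\gamma_0}=\sigma_{\min}^2<1.\tag{21}$$
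If the support is all of $[0,\sigma_{\max}]$, as for a Schulz parent with an upper cutoff, consecutive $m_i$ differ by at most $2r$. The tension of *every* interface between consecutive phases then tends to zero.

We turn to higher temperatures and take $\eta_0\le1/3$. Suppose that the uniform parent is stable at some $t\le t_c^0$. By (3), stability requires
$$\tau\ge\eta_0(1-\eta_0)^2+\eta_0s^2 .$$
This excludes $\eta_0=1/3$. It also gives $\tau>\frac23\eta_0(1-\eta_0)$, which is the inequality $w<4p$. Furthermore,
$$p\le\frac{\eta_0}{1-\eta_0}-\frac{27}{8}\eta_0^2<\frac18 .$$
The parent is therefore the vapour. Any phase coexisting with it is a liquid, and (18) with $\bar\sigma_-=1$ gives $\gamma>\gamma_0(t)$.

It remains to show that $\gamma>\gamma_0$ is reached at each such $\eta_0$. If the uniform parent is unstable at $t_c^0$, it separates, and $\gamma>0=\gamma_0$ there. Otherwise cool it to the lowest $t_1$ such that it is stable throughout $[t_1,t_c^0]$. The stability inequality gives $t_1>0$.

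At $t_1$, either $U$ has a second zero or the parent is a degenerate zero, since otherwise stability would persist below $t_1$. At a degenerate zero of $G-K\ge0$, the first three derivatives of $G$ and $K$ agree. For a vapour this contradicts (8). So a second phase coexists with the parent at $t_1$, and $\gamma>\gamma_0(t_1)$. We conclude:

**Result 4.** *For every parent and every $\eta_0$, the low-temperature limit of the tension is given by (21). At every cloud point with $\eta_0\le1/3$, however low its temperature, $\gamma>\gamma_0(t)$. For every fixed $\eta_0\le1/3$, the difference $\gamma-\gamma_0$ is negative at all sufficiently low $t$ and positive at some $t\le t_c^0$.*

## VII. The crossover line for a narrow parent

Let $\sigma=1+sX$, where $X$ is bounded with mean $0$ and variance $1$. Fix $t<t_c^0$ and the fraction $\lambda=\lambda_+\in[0,1]$ of particles in the liquid. As for bulk phases [5], we expand in $s$. The lever rule gives
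$$a=h\Big/\sum_\pm\lambda_\pm e^{\sigma u_\pm-G(u_\pm)},$$
and $u_\pm,p$ are determined by
$$K'(u_\pm)=G'(u_\pm),\qquad K(u_+)-G(u_+)=K(u_-)-G(u_-).\tag{22}$$
The common value in the last equation is automatically zero, because $h$ is normalized.

At $s=0$ the Jacobian of (22) is triangular. Up to signs, its diagonal entries are $G''(u_\pm)$ and $1/\eta_--1/\eta_+$, all non-zero. The solution is thus analytic in $(s,\lambda)$, and $U>0$ away from $u_\pm$ for small $s$. By Sec. II it is the equilibrium state. Since $X$ has mean zero, no term is linear in $s$, and
$$K=K|_{s=0}+s^2\delta K+O(s^3),\qquad \delta K=\tfrac12(u-\bar u)^2+\text{const},\qquad \bar u=\sum_\pm\lambda_\pm u_\pm .\tag{23}$$

To expand (10), write $m=m_-+(m_+-m_-)\phi$ and call the resulting functional $E_s[\phi]$. Its potential is $\phi^2(1-\phi)^2$ times a positive analytic function of $(s,\lambda,\phi)$. Hence
$$E_s=E_0+s^2E_1+O(s^3)E_0,$$
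where the integrands of $E_1$ are bounded in modulus by a constant $C$ times those of $E_0$.

The minimizers $\phi_s$, centred by $\phi_s(0)=1/2$, form a minimizing sequence for $E_0$. By Helly's theorem, Fatou's lemma and uniqueness, they converge pointwise to $\phi_0$. Fatou's lemma applied to $CE_0\pm E_1$ then gives $E_1[\phi_s]\to E_1[\phi_0]$. Using each minimizer as a trial function in the other problem, we find
$$\gamma-\gamma_0=s^2E_1[\phi_0]+o(s^2).$$
The argument is uniform in $\lambda$ and on compact ranges of $t$.

In $E_1[\phi_0]$, the terms due to the displacement of $m_\pm$ cancel by (11). At fixed $m$ one has $\delta w^*=-\eta\,\delta K$. Writing $s^2\delta p$ for the pressure shift, we obtain
$$E_1[\phi_0]=-t\int(\eta\,\delta K-\delta p)\,dz.\tag{24}$$

From here on, $\eta(z)$ and $\eta_\pm$ refer to the *monodisperse* interface. Put
$$\xi=j*\eta=\tau u,\qquad S=\eta_++\eta_-,\qquad b=2\tau\bar u-S=S-2\eta_+\eta_-/\eta_0,$$
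where the last equality is the lever rule at leading order. Coexistence requires $\eta_\pm\delta K(u_\pm)=\delta p$. This fixes the constant in (23):
$$2\tau^2\delta K=b(S-\xi)-(\eta_+-\xi)(\xi-\eta_-),\qquad 2\tau^2\delta p=b\,\eta_+\eta_-.\tag{25}$$
Define $\Phi(z)=\eta(S-\xi)-\eta_+\eta_-$. Then
$$\eta(\eta_+-\xi)(\xi-\eta_-)=\xi\Phi+\eta_+\eta_-(\xi-\eta),$$
and $\int(\xi-\eta)\,dz=0$ because $j$ is even. Equation (24) becomes
$$E_1[\phi_0]=\frac{32}{t}\int\Phi\,(\xi-b)\,dz.\tag{26}$$

The weight $\Phi$ is positive. Indeed $d\ln\eta/d\xi=(1-\eta)^2/\tau$ is decreasing, so $\eta(S-\xi)$ is strictly log-concave in $\xi$, and it equals $\eta_+\eta_-$ at both ends. With $Q=\int\Phi\,dz$ and $\langle\xi\rangle=Q^{-1}\int\xi\Phi\,dz$, we arrive at
$$\gamma-\gamma_0=\frac{64\,s^2}{t}\,Q\,\eta_+\eta_-\Big(\frac1{\eta_0}-\frac1{\eta^*(t)}\Big)+o(s^2),\qquad \eta^*(t)=\frac{2\eta_+\eta_-}{\eta_++\eta_--\langle\xi\rangle}.\tag{27}$$
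Since $\langle\xi\rangle>\eta_-$, we have $\eta^*>2\eta_-$ for every $j$.

We next show that $\eta^*\to0$ as $t\to0$, by showing that (26) becomes negative at any fixed $\eta_0$. Stability of the vapour gives $\eta_-\le9\tau/4$, and $w_+\ge\eta_+^2/2\tau$ gives $1-\eta_+=O(\tau)$. Hence $\eta_+-b=O(\tau)$. Also $\xi=\eta+\tau W'(\eta)\to1/2$ at each fixed $\eta\in(0,1)$. So wherever $\xi\ge0.6$, the density $\eta$ tends to $1$ and exceeds $\xi$.

The integrand of (26) is positive only where $\xi>b$. There $d\eta/d\xi=\eta(1-\eta)^2/\tau\le1/2$ for small $\tau$, which implies
$$\Phi\le\eta_+-\xi\le2(\eta-\xi).$$
By (12), this region contributes at most $2\ell(\eta_+-b)=O(\tau)$ to the integral. On the other hand, the layer $0.6<\xi<0.7$ is at least $0.1/\max j$ thick, and in it $\Phi$ and $b-\xi$ both exceed $0.2$ for small $\tau$. The integral is therefore negative at low $t$.

Finally, $E_1$ is affine in $\lambda$, with $db/d\lambda=2(\eta_+-\eta_-)$, and the expansion of $E_s$ may be differentiated in $\lambda$. Using the minimizer at $\lambda$ as a trial function at $\lambda'>\lambda$ gives
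$$\gamma(\lambda')-\gamma(\lambda)\le-\frac{64s^2}{t}(\lambda'-\lambda)\big[Q(\eta_+-\eta_-)+o(1)\big]<0 .$$
By (5), $\eta_0$ increases with $\lambda$ for small $s$. Collecting these facts:

**Result 5.** *For a narrow parent the shift of the tension is (27), whose leading term depends on the parent distribution only through $s^2$. At fixed $t<t_c^0$ and small $s$, the tension decreases strictly along the whole dilution line, so it equals $\gamma_0$ at no more than one density. To leading order it is raised for $\eta_0<\eta^*(t)$ and lowered for $\eta_0>\eta^*(t)$, where $\eta^*>2\eta_-$ and $\eta^*(0^+)=0$.*

For each $\eta_0\le1/3$, a sufficiently narrow parent thus has a crossover temperature inside the two-phase region. Its limit points as $s\to0$ solve $\eta^*(t)=\eta_0$. For every attraction profile they lie below the temperature at which the monodisperse vapour density equals $\eta_0/2$.

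## VIII. Conclusions

The adsorption of small particles and the crossover of the surface tension, found numerically in [2], have been derived for arbitrary bounded parents and general attraction profiles. Both acquire a qualification. Adsorption is confined to a window of sizes, which also has a lower edge. The crossover depends on the parent density, and it is absent along the low-density cloud curve, where polydispersity always raises the tension.

The two competing effects discussed in [2] correspond to two inequalities. At fixed temperature and pressure, polydispersity raises the tension. At fixed bulk densities and first moments, any polydispersity beyond two species lowers it. The concavity law (17) involves only measurable quantities and could be tested in simulations such as those of [4].

All results concern the mean-field functional (1), in which only the attraction amplitude is polydisperse. The limit (21) can involve many coexisting fluid phases and ignores freezing. We have proved that the crossover density is unique for narrow parents, but not that the crossover temperature is unique. The width of the interface has not been addressed.
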